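# Every fixed-step first-order method has a proximal variant with the same rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lessard, Recht and Packard conjectured that every linearly convergent time-invariant first-order method for smooth strongly convex minimization has a proximal variant with precisely the same rate. We prove this conjecture without assuming that the rate has a Lyapunov or multiplier certificate. We also prove a non-asymptotic version for arbitrary time-varying coefficients. Worst-case bounds on the distance to the minimizer and on the gradient norm transfer to composite problems with the same constants. A function-value bound with constant $1/R$ transfers with constant $1/(R-1)$, and this loss is unavoidable. The variants use one gradient and at most one proximal step per iteration.

## 1. Results

Let $\mathcal F_{m,L}$, $0\le m<L$, be the class of $L$-smooth, $m$-strongly convex functions on Euclidean spaces $E$ of arbitrary finite dimension. Throughout, $f\in\mathcal F_{m,L}$, the function $g$ is closed, proper and convex, and $\Phi=f+g$. We write $x_*$ for a minimizer of the problem under discussion. Constrained problems correspond to indicator functions $g$.

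### 1.1 Stationary methods

A *stationary method* is an iteration
$$\xi_{k+1}=\mathsf A\xi_k+\mathsf B\nabla f(y_k),\qquad y_k=\mathsf C\xi_k, \tag{1}$$
where $\xi_k$ is a finite tuple of vectors in $E$ and the real matrices act blockwise. We take the realization to be minimal. Passing to a minimal realization preserves the transfer function and does not worsen the rate.

A *stationary proximal variant* of (1) is a finite-dimensional iteration
$$\chi_{k+1}=\mathsf A'\chi_k+\mathsf B'\nabla f(y_k)+\mathsf B''s_k,\qquad y_k=\mathsf C'\chi_k,$$
$$x_k=\mathsf C''\chi_k-\gamma'\nabla f(y_k)-\gamma s_k,\qquad s_k\in\partial g(x_k),\qquad\gamma>0,$$
whose transfer function from $\nabla f$ to $y$ is that of (1). The second line is one evaluation of $\operatorname{prox}_{\gamma g}$. For $g=0$, the variant reproduces every trajectory $(y_k)$ of (1) from a corresponding initial state.

**Theorem 1.** *Let $m>0$ and $0<\rho<1$. Suppose that every trajectory of (1), for every $f\in\mathcal F_{m,L}$, satisfies $\limsup_k|y_k-x_*|^{1/k}\le\rho$. Then there are a stationary proximal variant and a constant $c$ with the following property. For all $f$ and $g$, the variant has a fixed point $\chi_*$, and from every initial state*
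$$|\chi_k-\chi_*|+|y_k-x_*|+|x_k-x_*|\le c\,\rho^k\,|\chi_0-\chi_*| .$$

One may take $\rho$ to be the exact worst-case rate of (1). The variant then has exactly that worst-case rate, since $g=0$ is allowed.

### 1.2 Time-varying methods

An *$N$-step method* is given by arbitrary real coefficients $h_{kj}$:
$$y_k=y_0-\sum_{j<k}h_{kj}\nabla f(y_j),\qquad 1\le k\le N. \tag{2}$$
We assume that no two of $y_0,\dots,y_N$ coincide on every instance; otherwise delete the repetition. A *proximal variant* of (2) has the same coefficients $h_{kj}$ and the form
$$
\begin{aligned}
y_k&=y_0-\sum_{j<k}\big(h_{kj}\nabla f(y_j)+h'_{kj}s_j\big) &&(k\le N),\\
x_k&=y_0-\sum_{j\le k}\big(h''_{kj}\nabla f(y_j)+\gamma_{kj}s_j\big),\quad s_k\in\partial g(x_k)&&(k<N),
\end{aligned}\tag{3}
$$
with $\gamma_{kk}>0$. A proximal step may be skipped. In that case $(x_k,s_k)=(x_{k-1},s_{k-1})$, where $(x_{-1},s_{-1})=(y_0,0)$. All coefficients, and the set of skipped steps, are independent of $f$ and $g$.

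**Theorem 2.** *If an $N$-step method satisfies one of the following bounds for all $f\in\mathcal F_{m,L}$ and all $y_0$, then it has a proximal variant satisfying the corresponding bound for all $f$, $g$ and $y_0$.*

**(a)** *Distance ($m>0$):*
$$|y_N-x_*|^2\le\tau|y_0-x_*|^2\quad\text{transfers unchanged.}$$

**(b)** *Function value ($m=0$, $R>1$):*
$$f(y_N)-f(x_*)\le\frac{L|y_0-x_*|^2}{2R}\quad\text{gives}\quad \Phi(x_{N-1})-\Phi(x_*)\le\frac{L|y_0-x_*|^2}{2(R-1)}.$$

**(c)** *Gradient norm ($m=0$, $S>0$):*
$$|\nabla f(y_N)|^2\le\frac{2L}{S}\big(f(y_0)-f(y_N)\big)\quad\text{gives}\quad|\nabla f(y_N)+s_{N-1}|^2\le\frac{2L}{S}\big(\Phi(y_0)-\Phi(y_N)\big).$$
*Here $y_0\in\operatorname{dom}g$, and the variant satisfies $x_{N-1}=y_N$ and $s_{N-1}\in\partial g(y_N)$.*

In (b), the bound holds at the last proximal point. For $g=0$ the variant makes the same queries as (2), but that final point need not equal $y_N$. In both theorems, the variant may need more memory than the original method, and it may evaluate $\nabla f$ outside $\operatorname{dom}g$.

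### 1.3 Previous results and what is new

The conjecture is from [1]. Li, Lestas and Nagahara [2] gave a partial answer for projections. They assume $\mathsf{CB}<0$ and that the rate is certified by a quadratic Lyapunov function, obtained from an integral quadratic constraint valid on every time window. See [3] for delayed feedback. Theorem 1 needs neither assumption and covers every $g$.

Exact composite counterparts were known for particular methods. Let $\theta_0=1$, $\theta_k^2-\theta_k=\theta_{k-1}^2$ for $0<k<N$, and $\theta_N^2-\theta_N=2\theta_{N-1}^2$, with all $\theta_k>0$.

* The optimized gradient method [4] has $R=\theta_N^2$. Jang, Das Gupta and Ryu [5] obtained $\theta_N^2-1$ for composite problems with OptISTA, and proved a matching lower bound. So $R-1$ in (b) cannot be improved in general.
* Upadhyaya, Berg Thomsen, Dieuleveut and Taylor [6] constructed proximal versions of ITEM and of the triple momentum method with unchanged rates.
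* Bok and Altschuler [7] gave a general recipe for certificates whose residual has rank at most one. It requires verification for each method and loses a constant factor.

Theorem 2 applies to every method (2). It recovers the optimal bounds of OptISTA and Prox-ITEM from their smooth counterparts, and it also gives new bounds. For example, OGM-G [8] satisfies the hypothesis of (c) with $S=\theta_N^2-1$ (this form of its guarantee is used in [7]). Hence $N$ gradients and at most $N$ proximal steps achieve
$$\operatorname{dist}\big(0,\partial\Phi(y_N)\big)^2\le\frac{2L\,(\Phi(y_0)-\Phi(y_N))}{\theta_N^2-1}\le\frac{4L\,(\Phi(y_0)-\inf\Phi)}{(N+1)^2}.$$
The best previous leading constant that we know of is about $4.94$ [7].

We borrow several ideas:

* exact performance estimation [9, 10];
* factorization of multipliers [11], and their rate-weighted form [1, 12];
* reusing the smooth certificate [7], and working in the norm it defines [2];
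* time reversal between function values and gradient norms [13].

Section 5.1 uses a duality between multipliers and rotating trajectories. That duality is known for input-output stability [14], for Nesterov's method [15] and for the heavy-ball method [16].

The main new ingredient is in Section 3. Any certificate determines a chain of spheres in a Hilbert space. A proximal variant is obtained by choosing a point on each intersection of consecutive spheres so that a certain height is monotone. Such a choice always exists.

## 2. Certificates

Divide $f$ and $g$ by $L-m$, so that **$L-m=1$**, and put $\mu=m/L$. For points $y_i$ define
$$q_i=\nabla f(y_i)-my_i,\qquad p_i=y_i-q_i,\qquad \psi_i=f(y_i)-\tfrac m2|y_i|^2-\tfrac12|q_i|^2 .$$
The interpolation inequalities of [10] become
$$\psi_i\ge\psi_j+\langle q_j,p_i-p_j\rangle\qquad\text{for all }i,j. \tag{4}$$
Conversely, every family satisfying (4), finite or not, comes from some $f\in\mathcal F_{m,L}$. Indeed, take $\psi(p)=\sup_j\{\psi_j+\langle q_j,p-p_j\rangle\}$ and $f(y)=\frac m2|y|^2+\min_p\{\psi(p)+\frac12|y-p|^2\}$.

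The index $*$ refers to the point $x_*$. With $s_*=-\nabla f(x_*)\in\partial g(x_*)$ we have
$$q_*+s_*+mx_*=0,\qquad p_*=x_*-q_*. \tag{5}$$
A tilde on a vector denotes its deviation from the starred value. We also put
$$\tilde\psi_i=\psi_i-\psi_*-\langle q_*,\tilde p_i\rangle\ge0,\qquad \tilde g(x)=g(x)-g(x_*)-\langle s_*,x-x_*\rangle\ge0 .$$

Call a square matrix *dominant* if its off-diagonal entries are nonpositive and its row and column sums are nonnegative. Let $\mathbf 1$ be the all-ones vector and $\mathbf 1_k$ the $k$th coordinate vector. For dominant $M$, sum (4) with weights $-M_{ji}$ for $i\ne j,*$ and weight $(M\mathbf 1)_j$ for $i=*$. This gives
$$\langle\tilde q,M\tilde p\rangle:=\sum_{i,j}M_{ji}\langle\tilde q_j,\tilde p_i\rangle\ \ge\ \sum_j(M^\top\mathbf 1)_j\,\tilde\psi_j\ \ge\ 0. \tag{6}$$
Likewise $\langle\tilde s,M\tilde x\rangle\ge0$ whenever $s_j\in\partial g(x_j)$ for all $j$.

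For $N$-step methods we translate so that $y_0=0$. A triangular change of variables turns (2) into $p=-Hq$, with $H$ unit lower triangular. The first line of (3) becomes $p=-Hq-H's$, where $H'$ is an arbitrary strictly lower triangular matrix.

**Lemma 3.** *Under the respective hypotheses of Theorem 2 there is a matrix $M$ as follows. Each inequality holds for all values of $q$ and $x_*$, where $p=-Hq$, $q_*=-mx_*$ and $p_*=Lx_*$.*

(a) *$M$ is dominant, indexed by $0,\dots,N-1$, and $\ \tau|x_*|^2-\langle\tilde q,M\tilde p\rangle\ge|y_N-x_*|^2$.*

(b) *$M$ is dominant, indexed by $0,\dots,N$, $(M^\top\mathbf 1)_N\ge R$, and $\ \frac12|x_*|^2-\langle\tilde q,M\tilde p\rangle\ge\frac R2|q_N|^2$.*

(c) *With $R=S+1$, we have $M=M_0+\frac R2\mathbf 1_0\mathbf 1_0^\top$, where $M_0$ is indexed by $0,\dots,N$, has nonpositive off-diagonal entries, and satisfies $M_0\mathbf 1=0$ and $M_0^\top\mathbf 1=R(\mathbf 1_N-\mathbf 1_0)$. Moreover, $\ -\langle q,Mp\rangle\ge\frac{R^2}2|q_N|^2$.*

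*Proof.* The inequalities (4) and the assumed bound are linear in the $\psi_i$ and in the Gram matrix of $(q,x_*)$. In (c) we omit the index $*$. By interpolation, (4) implies the assumed bound for every positive semidefinite Gram matrix.

We check Slater's condition. Each pair of points is distinct on some instance. For a pair $(y_i,x_*)$ this holds because, on a quadratic of curvature $\lambda$, the error $y_i-x_*$ is $y_0-x_*$ times a polynomial in $\lambda$ with constant term 1. Mix such an instance with a small multiple of $\frac12(m+\frac12)|\cdot-x_*|^2$. The two points stay distinct, and the function now lies in some $\mathcal F_{m+\epsilon,L-\epsilon}$, so (4) is strict for this pair. A direct sum of these instances makes (4) strict for all $i\neq j$.

Lagrange duality therefore writes the slack in the assumed bound as a nonnegative combination of the slacks in (4), plus a positive semidefinite form. Collect the weights into a matrix as in (6), called $M_0$ in case (c). Matching the coefficients of the $\psi_i$ gives the stated column sums, and the remaining quadratic inequality is the one claimed. In (c), the slack we use is $R(\psi_0-\psi_N)+\frac R2|q_0|^2-\frac{R^2}2|q_N|^2$, and $p_0=-q_0$. ∎

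**Lemma 4.** *Each of these matrices factors as $M=B^\top A$ with $A=\operatorname{diag}(\delta)\hat A$. Here $\delta\ge0$, the matrices $\hat A$ and $B$ are unit lower triangular, and $a=A\mathbf 1\ge0$, $b=B\mathbf 1\ge0$.*

*In cases (a) and (b), the products of the leading blocks of $B^\top$ and $A$ are dominant, and $u_k=\sum_{j\le k}a_jb_j$ satisfies*
$$\delta_kb_k^2\le u_k,\qquad a_k^2\le\delta_ku_k. \tag{7}$$

*In case (c), $a=\frac R2\mathbf 1_0$. The numbers $a'_k=R(B^{-1})_{Nk}\ge0$ and $u'_k=\sum_{j\ge k}a'_jb_j$ satisfy $u'_0=R$ and*
$$\delta_kb_k^2\le u'_k,\qquad (a'_k)^2\le\delta_ku'_k\qquad(k\ge1). \tag{8}$$

*Proof.* Adding a small multiple of the Laplacian of the complete graph makes all off-diagonal entries negative and changes no row or column sum. The factors constructed below are bounded, and all conclusions pass to limits. So we may assume that the off-diagonal entries are negative.

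Eliminate indices from last to first. Let $M^{(k)}$ be the Schur complement on $\{0,\dots,k\}$ and set
$$\delta_k=M^{(k)}_{kk},\qquad \hat A_{kj}=M^{(k)}_{kj}/\delta_k,\qquad B_{kj}=M^{(k)}_{jk}/\delta_k\qquad(j<k).$$
Eliminating $k\ge1$ keeps the off-diagonal entries negative. It changes the row sum $r_i$ to $r_i-M^{(k)}_{ik}r_k/\delta_k\ge r_i$, and similarly for columns. By induction, $\delta_k>0$ for $k\ge1$, and $\hat A$ and $B$ have nonpositive off-diagonal entries and nonnegative row sums. The product of the leading blocks of $B^\top$ and $A$ is $M^{(k)}$.

The last row sum of $M^{(k)}$ is $a_k$, its last column sum is $\delta_kb_k$, and the sum of all its entries is $u_k$. If $M$ is dominant, then $a_k\le u_k$ and $\delta_kb_k\le u_k$. Since $a_k\le\delta_k$ and $b_k\le1$, we obtain (7).

In case (c), $a=B^{-\top}M\mathbf 1=\frac R2\mathbf 1_0$ and $u'_0=R(B^{-1}b)_N=R$. Fix $k\ge1$ and let $I=\{k,\dots,N\}$. The submatrix $M_I=B_I^\top A_I$ has positive row and column sums. By the maximum principle, its inverse $G=A_I^{-1}B_I^{-\top}$ satisfies $0\le G_{ij}\le\min(G_{ii},G_{jj})$. From $A_I^\top b_I=R\mathbf 1_N$ we compute
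$$G_{kk}=\frac1{\delta_k},\qquad G_{kN}=\frac{a'_k}{R\delta_k},\qquad G_{Nk}=\frac{b_k}R,\qquad G_{NN}=\frac{u'_k}{R^2}.$$
Both $G_{Nk}^2$ and $G_{kN}^2$ are at most $G_{kk}G_{NN}$, which is (8). ∎

## 3. The construction

### 3.1 A recursion with an exact energy balance

Let $\mathcal H$ be a real Hilbert space of coefficients. For $U\in\mathcal H$ and $v\in E$, write $Uv=U\otimes v$. For $W\in\mathcal H\otimes E$, the contraction $\langle U,W\rangle$ lies in $E$.

Given $U_k,V_k\in\mathcal H$ and lower triangular matrices $A,B,C,D$, start from $W_{-1}=0$ and consider
$$
\begin{aligned}
W_{k-1/2}&=W_{k-1}+U_k(Bq)_k,&\qquad (Ap)_k&=-\langle U_k,\,W_{k-1}+W_{k-1/2}\rangle,\\
W_k&=W_{k-1/2}+V_k(Ds)_k,&(Cx)_k&=-\langle V_k,\,W_{k-1/2}+W_k\rangle .
\end{aligned}\tag{9}
$$
We will always choose $U_k$ so that $K=AHB^{-1}$ satisfies
$$K_{kk}=\delta_k=|U_k|^2,\qquad K_{kj}=2\langle U_k,U_j\rangle\quad(j<k). \tag{10}$$

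The first line of (9) then says $Ap=-AHq-K'Ds$, where $K'$ is strictly lower triangular with $K'_{kj}=2\langle U_k,V_j\rangle$. Row $k$ of $K'$ vanishes when $\delta_k=0$. Hence $K'D=AH'$ for some strictly lower triangular $H'$, and we satisfy the first line by setting $p=-Hq-H's$.

If $V_k\ne0$ and $C_{kk},D_{kk}>0$, the second line is a proximal step of size $|V_k|^2D_{kk}/C_{kk}$. If $V_k=0$, we skip the step. Provided that skipping is consistent with the second line, (9) thus defines a proximal variant.

Let $a,b,c,d$ be the vectors of row sums of $A,B,C,D$. Put
$$X_k=\sum_{j\le k}b_jU_j,\quad Y_k=\sum_{j\le k}d_jV_j,\quad \bar X_k=\tfrac12(X_{k-1}+X_k),\quad\bar Y_k=\tfrac12(Y_{k-1}+Y_k).$$
For a vector $e\in\mathcal H$, consider the conditions
$$2\langle U_k,\bar X_k-Y_{k-1}\rangle=a_k,\qquad\langle V_k,X_k-\bar Y_k\rangle=0, \tag{11}$$
$$2\langle U_k,e+\mu\bar X_k\rangle=a_k,\qquad 2L\langle V_k,e+\mu\bar Y_k\rangle=c_k. \tag{12}$$
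Below, unindexed $W,X,Y$ denote the values after any given half-step, and sums run over the completed half-steps.

**Lemma 5.** *Let (9) hold, with any initial value $W_{-1}$.*

(i) $|W|^2=|W_{-1}|^2-\langle Bq,Ap\rangle-\langle Ds,Cx\rangle$.

(ii) *Under (11),* $\ 2\langle X-Y,W\rangle=\sum a_k(Bq)_k-\sum b_k(Ap)_k+\sum d_k(Cx)_k$.

(iii) *Under (11) and (12), the signals $\tilde q,\tilde p,\tilde s,\tilde x$ also satisfy (9), with $W$ replaced by*
$$Z=W-Xq_*-Ys_*+Le\,x_* .$$

*Proof.* (i) A gradient half-step changes $|W|^2$ by $-\langle(Bq)_k,(Ap)_k\rangle$. The proximal half-step is analogous.

(ii) A gradient half-step changes the left side by $2\langle\bar X_k-Y_{k-1},U_k\rangle(Bq)_k-b_k(Ap)_k$. A proximal half-step changes it by $2\langle X_k-\bar Y_k,V_k\rangle(Ds)_k+d_k(Cx)_k$.

(iii) The increments of $Z$ are correct by definition. Eliminating $s_*$ by (5) gives
$$-\langle U_k,Z_{k-1}+Z_{k-1/2}\rangle=(Ap)_k+2\langle U_k,\bar X_k-Y_{k-1}\rangle q_*-2\langle U_k,Le+mY_{k-1}\rangle x_* .$$
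By (11) and (12), the two scalar coefficients equal $a_k$ and $La_k-ma_k=a_k$. So the right side is $(Ap)_k-a_kp_*=(A\tilde p)_k$. In the same way,
$$-\langle V_k,Z_{k-1/2}+Z_k\rangle=(Cx)_k+2\langle V_k,X_k-\bar Y_k\rangle q_*-2\langle V_k,Le+m\bar Y_k\rangle x_*=(C\tilde x)_k.\qquad∎$$

### 3.2 The sphere lemma

Fix $0\le\mu<1$, $e\in\mathcal H$ and $0<\varepsilon\le\frac12$. Define a *height* and an increasing *threshold* by
$$h(X)=\mu|X|^2+2\langle e,X\rangle,\qquad T(u)=\max\{\varepsilon u,\ (1-\mu)u-2|e|^2\}.$$
To a point $X$ we attach the sphere with center $X$ and squared radius $h(X)$.

**Lemma 6.** *Let $X'=X+bU$, $\bar X=\frac12(X+X')$ and $a=2\langle U,e+\mu\bar X\rangle$. Put $u=h(X)$ and $u'=h(X')=u+ab$. Suppose that*
$$a,b,u\ge0,\qquad |U|^2b^2\le u',\qquad a^2\le|U|^2u' .$$
*Then there are $Y^\circ\in\operatorname{span}\{e,X,U\}$ and numbers $t,\sigma$ with*
$$T(u)\le t\le T(u'),\qquad\sigma\ge t/2,$$
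*such that every $Y=Y^\circ+z$ with $z\perp e,X,U$ and $|z|^2=\sigma$ satisfies*
$$2\langle U,\bar X-Y\rangle=a,\qquad|X-Y|^2=u,\qquad|X'-Y|^2=u',\qquad h(Y)=t .$$
*In particular, $u=0$ forces $Y^\circ=X$ and $t=\sigma=0$.*

*Proof.* If $U\ne0$, rescale $U,a,b$ so that $|U|=1$. If $U=0$, then $a=0$, and we take $b=0$. In both cases $a^2,b^2\le u'$. Set
$$\bar u=\tfrac12(u+u'),\quad G=e+\mu\bar X-\tfrac a2U,\quad t_0=(1+\mu)\bar u-\tfrac12(a^2+\mu b^2),\quad\sigma_0=\bar u-\tfrac14(a^2+b^2).$$
Then $G\perp U$, $h(\bar X)=\bar u-\mu b^2/4$, and $|G|^2=|e|^2+\mu h(\bar X)-a^2/4$. Hence
$$t_0-2|G|^2=(1-\mu)\big(\bar u-\tfrac12\mu b^2\big)-2|e|^2\le T(\bar u). \tag{13}$$

We claim that $t_0\ge T(u)$. First, $t_0\ge(1+\mu)(\bar u-u'/2)\ge u/2\ge\varepsilon u$. For the second term of $T(u)$ there are two cases.

* If $a\ge\mu b$, then $\bar u-\frac12\mu b^2=u+\frac12b(a-\mu b)\ge u$. The identity in (13) gives $t_0\ge(1-\mu)u-2|e|^2$.
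* If $a<\mu b$, then $t_0\ge(1+\mu)\bar u-\mu b^2\ge(1-\mu)\bar u$, because $b^2\le2\bar u$.

This proves the claim.

Let $t=\min\{t_0,T(\bar u)\}$, so that $T(u)\le t\le T(u')$. By (13), $t=t_0-2\lambda|G|^2$ for some $\lambda\in[0,1]$. Define
$$Y^\circ=\bar X-\tfrac a2U-\lambda G,\qquad\sigma=\sigma_0-\lambda^2|G|^2 .$$
Then
$$\sigma\ge\sigma_0-\tfrac12(t_0-t)=\tfrac t2+\tfrac14(1-\mu)(2\bar u-b^2)\ge\tfrac t2 .$$
We have $2\langle U,\bar X-Y\rangle=a$ and $|Y-\bar X|^2=a^2/4+\sigma_0=\bar u-b^2/4$. The squared distances from $Y$ to $X$ and $X'$ are therefore $\bar u\mp ab/2$, that is, $u$ and $u'$. Finally,
$$h(Y)=h(\bar X)+2\langle e+\mu\bar X,Y-\bar X\rangle+\mu|Y-\bar X|^2=t_0-2\lambda|G|^2=t.\qquad∎$$

The threshold does not depend on the step. Consequently, applying the lemma along a chain of steps produces monotone heights.

## 4. Proof of Theorem 2

Factor the matrix of Lemma 3 by Lemma 4. After constructing $e$ and the $U_k$, we adjoin to $\mathcal H$ orthonormal vectors $z_1,z_2$ orthogonal to all of them.

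### 4.1 Distance

Use $x_*$ and $v=B\tilde q$ as the free variables in Lemma 3(a). Since $A\tilde p=-Kv+(mKb-La)x_*$,
$$\tau|x_*|^2-\langle\tilde q,M\tilde p\rangle=\tau|x_*|^2+\langle v,Kv\rangle+\langle v,(La-mKb)x_*\rangle .$$
This form is positive semidefinite, so it equals $|Le\,x_*+\sum U_kv_k|^2$ for some vectors $e,U_k$. Comparing coefficients gives $L^2|e|^2=\tau$ and (10). Since $(Kb)_k=2\langle U_k,\bar X_k\rangle$, it also gives the first equation of (12). Consequently $h(X_k)=u_k$.

By (7), Lemma 6 applies to each step $X_{k-1}\to X_k$, $0\le k<N$. Take $z=\sqrt\sigma\,z_1$, and call the resulting point $Y_{k-1}$ and its height $t_{k-1}$. Then $Y_{-1}=0$ and $t_{-1}=0$. Complete the sequence by
$$Y_{N-1}=X_{N-1}+\sqrt{u_{N-1}}\,z_1,\qquad t_{N-1}=h(Y_{N-1})=(1+\mu)u_{N-1}.$$
For every $k$ we now have
$$|Y_{k-1}-X_k|^2=|Y_k-X_k|^2=u_k,\qquad t_{k-1}\le T(u_k)\le t_k. \tag{14}$$
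Choose
$$V_k=Y_k-Y_{k-1},\qquad D=I,\qquad(Cx)_k=L(t_kx_k-t_{k-1}x_{k-1}).$$
The first equation of (11) comes from Lemma 6, and the second from (14). The second equation of (12) says $h(Y_k)-h(Y_{k-1})=t_k-t_{k-1}$, which holds.

If $t_k=0$, then $u_k=0$, so $V_k=0$ by (14). If $V_k=0$, then $t_k=t_{k-1}$, so a skipped step satisfies (9). Thus (9) is a proximal variant.

Convexity gives $\langle\tilde s_k,t_k\tilde x_k-t_{k-1}\tilde x_{k-1}\rangle\ge t_k\tilde g(x_k)-t_{k-1}\tilde g(x_{k-1})$, with the convention $0\cdot\infty=0$. At skipped steps both sides vanish. Summing,
$$\langle\tilde s,C\tilde x\rangle\ge Lt_{N-1}\,\tilde g(x_{N-1})\ge0. \tag{15}$$
Lemma 5(i), (iii) and inequality (6) now give $|Z_{N-1}|^2\le\tau|x_*|^2$.

It remains to define the output. By Lemma 3(a), there is $\omega\in\operatorname{span}\{e,U_k\}$ with $|\omega|\le1$ such that the original method satisfies, identically in $(q,x_*)$,
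$$y_N-x_*=\Big\langle\omega,\,Le\,x_*+\sum U_kv_k\Big\rangle=\Big\langle\omega,\sum U_k(Bq)_k\Big\rangle+\langle\omega,Le+mX_{N-1}\rangle x_* .$$
So $\langle\omega,Le+mX_{N-1}\rangle=-1$, and the rule $y_N=\langle\omega,W_{N-1}\rangle$ extends the original output. Since $\omega\perp X_{N-1}-Y_{N-1}$, equation (5) gives $y_N-x_*=\langle\omega,Z_{N-1}\rangle$ for the variant. Hence $|y_N-x_*|^2\le\tau|x_*|^2$. ∎

### 4.2 Function value

Here $\mu=0$ and $L=1$. As in Section 4.1, we obtain $e,U_0,\dots,U_N$ satisfying (10), with $|e|^2=\frac12$ and $2\langle e,U_k\rangle=a_k$.

In Lemma 3(b), set $v_0=\dots=v_{N-1}=0$ and minimize over $x_*$. This gives $\delta_N-a_N^2/2\ge R/2$, whence $a_N/\delta_N\le1/\sqrt R$. Also $u_N\ge\delta_Nb_N=(M^\top\mathbf 1)_N\ge R$. Therefore
$$u:=u_{N-1}=u_N-a_Nb_N\ge\delta_Nb_N(1-a_N/\delta_N)\ge R-\sqrt R .$$
We now discard the index $N$. We also increase $R$ until $u=R-\sqrt R$, which only strengthens the conclusion.

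Put $S=R-1$, $\kappa=(2S)^{-1/2}$ and $\varepsilon=\min\{\frac12,S/R\}$. Then $T\le S$ on $[0,R]$, so Lemma 6 gives $t\le S$ and $\sigma\ge t/2\ge\kappa^2t^2$ at every step. Define $Y_{-1},\dots,Y_{N-2}$ as before, but with
$$z=\kappa t\,z_1+\sqrt{\sigma-\kappa^2t^2}\;z_2 .$$
Complete the sequence by $Y_{N-1}=X_{N-1}+(S-u)e+\kappa Sz_1$. Its height is $t_{N-1}=S$, and
$$|Y_{N-1}-X_{N-1}|^2=\tfrac12(\sqrt R-1)^2+\tfrac12(R-1)=u .$$
Thus (14) holds again.

Let $e'=e+\kappa z_1$. Then $2\langle e',U_k\rangle=a_k$, $2\langle e',Y_k\rangle=t_kR/S$ and $|e'|^2=R/(2S)$. Take
$$V_k=Y_k-Y_{k-1},\qquad D=I,\qquad(Cx)_k=\tfrac RS(t_kx_k-t_{k-1}x_{k-1}).$$
As before, this defines a proximal variant, and (11) and (12) hold with $e'$ in place of $e$.

Write $x=x_{N-1}$. Let $w_j\ge0$ be the column sums of the truncated product $B^\top A$, so that $\sum w_j=u\le R$. Lemma 5, inequality (6) and the argument for (15) give
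$$|Z|^2+\sum_jw_j\tilde\psi_j+R\,\tilde g(x)\le\frac R{2S}|x_*|^2. \tag{16}$$

The vector $r=e-z_1/(2\kappa)$ is orthogonal to $e'$ and to every $Y_k$. It satisfies $2\langle r,U_k\rangle=a_k$ and $|r|^2=R/2$. Hence $2\langle r,Z\rangle=\sum a_k(B\tilde q)_k$. With $\bar p=\sum_j(w_j/R)\tilde p_j$, Lemma 5(ii) becomes
$$R(\tilde x-\bar p)=2\langle X-Y-r,Z\rangle .$$
Since $|X-Y-r|^2=u-u+R/2$, it follows that
$$\tfrac R2|\tilde x-\bar p|^2\le|Z|^2. \tag{17}$$

Let $\tilde f(x)=f(x)-f(x_*)-\langle q_*,\tilde x\rangle$ and $\hat q=\nabla f(x)-q_*$. Apply (4) with the point $x$ in the role of $j$. Average over $i$, with weights $w_i/R$ and with weight $1-u/R$ on $i=*$. This yields
$$\sum_i\frac{w_i}R\tilde\psi_i\ge\tilde f(x)+\tfrac12|\hat q|^2+\langle\hat q,\bar p-\tilde x\rangle\ge\tilde f(x)-\tfrac12|\tilde x-\bar p|^2 .$$
Together with (16) and (17), this gives $\Phi(x)-\Phi(x_*)=\tilde f(x)+\tilde g(x)\le|x_*|^2/(2S)$. ∎

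### 4.3 Gradient norm

Again $\mu=0$ and $L=1$. Let $R=S+1$, and take $\kappa,\varepsilon$ as in Section 4.2. With $v=Bq$, write
$$-\langle q,Mp\rangle=\langle v,Kv\rangle=\Big|\sum_{k\le N}U_kv_k\Big|^2,$$
so that (10) holds. By Lemma 3(c), there is $e$ with $|e|^2\le\frac12$ and $2\langle e,\sum U_kv_k\rangle=-Rq_N$. Enlarging $\mathcal H$, we may assume $|e|^2=\frac12$. Thus $2\langle e,U_k\rangle=-a'_k$.

We apply Lemma 6 backwards in time, with the origin moved to $X_N$. The height is $h(X)=2\langle e,X-X_N\rangle$, so $h(X_{k-1})=u'_k\le R$. By (8), the lemma applies to each step $X_k\to X_{k-1}=X_k+b_k(-U_k)$, $1\le k\le N$. It gives $Y^\circ_{k-1},t_{k-1},\sigma_{k-1}$, with
$$t_{-1}:=S\ge t_0\ge\dots\ge t_{N-1}=0 .$$
Put $Y_{-1}=0$ and, for $k\ge0$,
$$Y_k=Y_k^\circ+e+\kappa(S-t_k)z_1+\sqrt{\sigma_k-\kappa^2t_k^2}\;z_2,\qquad V_k=Y_k-Y_{k-1}.$$

We check (11). Lemma 6 gives $\langle U_k,\bar X_k-Y_{k-1}\rangle=0$ for $k\ge1$, while $2\langle U_0,\bar X_0\rangle=\delta_0=a_0$. For $X\in\{X_k,X_{k+1}\}$ and $k\geq 0$,
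$$|X-Y_k|^2=(h(X)-\sigma_k)+(t_k-h(X))+\tfrac12+\kappa^2(S-t_k)^2+\sigma_k-\kappa^2t_k^2=\tfrac R2 .$$
Also $|X_0-Y_{-1}|^2=\delta_0=R/2$. This proves (11). Since $2\langle e,X_N\rangle=-R$, we have in addition, for all $k\ge-1$,
$$2\langle e,Y_k\rangle=t_k-S,\qquad\langle z_1,Y_k\rangle=\kappa(S-t_k). \tag{18}$$

Let $n$ be the first index with $t_n=0$. By (18), $V_k\neq0$ whenever $t_k\ne t_{k-1}$, and in particular $V_n\ne0$. For $k\ge n$ we have $h(X_{k+1})=0$. Then (8) forces $X_{k+1}=X_N$, and hence
$$Y_k=X_N+e+\kappa Sz_1\qquad(k\ge n). \tag{19}$$
So all proximal steps after step $n$ are skipped. Choose
$$(Cx)_k=R(x_k-x_{k-1}),\qquad(Ds)_k=\sum_{i=0}^{\min(k,n)}\frac S{t_{i-1}}(s_i-s_{i-1}).$$
Then $D\mathbf 1=\mathbf 1$, skipped steps satisfy (9), and we have a proximal variant.

For the analysis only, include the gradient half-step with index $N$, and let $W$ be the final state. Summation by parts gives $\sum_k(t_{k-1}-t_k)(Ds)_k=Ss_n$. By (18),
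$$2\langle e,W\rangle=-Rq_N-Ss_n,\qquad\langle z_1,W\rangle=\kappa Ss_n. \tag{20}$$
By (19) and (20), the left side of Lemma 5(ii) equals $Rq_N$. Its right side is
$$\tfrac R2q_0-R(p_N-p_0)-\tfrac R2p_0+Rx_n=R(x_n-p_N).$$
Therefore $x_{N-1}=x_n=p_N+q_N=y_N$, and $s_{N-1}=s_n\in\partial g(y_N)$.

Let $\Delta_k=g(x_n)-g(x_k)-\langle s_k,x_n-x_k\rangle$ for $-1\le k\le n$. At a performed step, convexity gives $\Delta_k\ge0$ and
$$\langle s_k-s_{k-1},x_n-x_{k-1}\rangle\ge\Delta_{k-1}-\Delta_k .$$
At a skipped step, both sides of this inequality vanish and $t_k=t_{k-1}$. Hence
$$\tfrac1R\langle Ds,Cx\rangle=\sum_{k=0}^n\frac S{t_{k-1}}\langle s_k-s_{k-1},x_n-x_{k-1}\rangle\ge\Delta_{-1}+\sum_{k=0}^{n-1}\Big(\frac S{t_k}-\frac S{t_{k-1}}\Big)\Delta_k\ge g(y_N)-g(y_0).$$
Inequality (4) gives $\langle q,M_0p\rangle\ge R(\psi_N-\psi_0)$. So Lemma 5(i) yields
$$|W|^2\le R\big(\Phi(y_0)-\Phi(y_N)\big)+\tfrac R2|q_N|^2 .$$
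On the other hand, Bessel's inequality and (20) give
$$|W|^2\ge\tfrac12|Rq_N+Ss_n|^2+\tfrac S2|s_n|^2=\tfrac R2|q_N|^2+\tfrac{RS}2|q_N+s_n|^2 .$$
Comparing the two bounds proves (c). ∎

## 5. Proof of Theorem 1

Let $w$ be the delay variable, and put
$$\mathsf A_m=\mathsf A+m\mathsf{BC},\qquad Q(w)=\det(I-w\mathsf A_m),\qquad P(w)=\det\big(I-w(\mathsf A_m+\mathsf{BC})\big).$$
Method (1) reads $\xi_{k+1}=\mathsf A_m\xi_k+\mathsf Bq_k$, $p_k=\mathsf C\xi_k-q_k$. Its transfer function from $q$ to $-p$ is $H=P/Q$. By minimality, $P$ and $Q$ are coprime.

Apply the hypothesis to quadratics of curvature $m$ and $m+\frac12$. By observability, neither $Q$ nor $P+Q$ vanishes in $|w|<1/\rho$. For $f=\frac m2|\cdot-x_*|^2$ we have $q_k=-mx_*$ and $p_k\to Lx_*$, so
$$H(1)=L/m. \tag{21}$$

### 5.1 A multiplier at the exact rate

For $0<r<1$, write $P_r(w)=P(w/r)$ and $Q_r(w)=Q(w/r)$. Define
$$\Lambda_r=\Big\{(\lambda_k)_{k\in\mathbb Z\setminus\{0\}}\ge0:\ \sum\lambda_kr^k\le1,\ \sum\lambda_kr^{-k}\le1\Big\},\qquad M_\lambda(w)=1-\sum\lambda_kw^k .$$
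The set $\Lambda_r$ is convex and compact in $\ell^1$. Its elements satisfy $\sum\lambda_k\le2/(r+r^{-1})<1$, so $\operatorname{Re}M_\lambda>0$ on the unit circle $\mathbb T$.

**Lemma 7.** *There is $\lambda\in\Lambda_\rho$ such that $\Theta=\operatorname{Re}(M_\lambda P_\rho\overline{Q_\rho})\ge0$ on $\mathbb T$, and either $\lambda$ is finitely supported or $\Theta\equiv0$.*

*Proof.* Fix $r\in(\rho,1)$, and suppose that no $\lambda\in\Lambda_r$ has $\operatorname{Re}(M_\lambda P_r\overline{Q_r})\ge0$ on $\mathbb T$. By compactness, finitely many points $\zeta_l\in\mathbb T$ witness this failure for all $\lambda$. Separating a compact convex set from the nonnegative orthant gives weights $\nu_l\ge0$ such that the numbers
$$\eta_k=-\sum_l\nu_l\operatorname{Re}\big(\zeta_l^kP_r(\zeta_l)\overline{Q_r(\zeta_l)}\big)$$
satisfy $\sum\lambda_k\eta_k<\eta_0$ for all $\lambda\in\Lambda_r$. In particular $\eta_0>0$.

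The two constraints defining $\Lambda_r$ are strict at $\lambda=0$. By Lagrange duality there are $\pi_1,\pi_2\ge0$ with $\pi_1+\pi_2\le\eta_0$ and $\eta_k\le\pi_1r^{-k}+\pi_2r^k$ for $k\ne0$. Increase $\pi_2$ so that $\pi_1+\pi_2=\eta_0$.

In a finite product of copies of $\mathbb C=\mathbb R^2$, define
$$q_k=\big(\sqrt{\nu_l}\,Q_r(\zeta_l)(r/\zeta_l)^k\big)_l,\qquad p_k=-\big(\sqrt{\nu_l}\,P_r(\zeta_l)(r/\zeta_l)^k\big)_l,\qquad\psi_k=\pi_1r^{2k}.$$
This is a trajectory of the linear system: with $w=\zeta_l/r$, component $l$ of the state is $\sqrt{\nu_l}\,w^{1-k}\operatorname{adj}(I-w\mathsf A_m)\mathsf B$. Since $\langle q_j,p_i\rangle=r^{i+j}\eta_{j-i}$,
$$\psi_i-\psi_j-\langle q_j,p_i-p_j\rangle=r^{i+j}\big(\pi_1r^{i-j}+\pi_2r^{j-i}-\eta_{j-i}\big)\ge0 .$$
Inequality (4) also holds against the extra point $(p,q,\psi)=(0,0,0)$, because $\pi_1,\pi_2\ge0$. So this is a trajectory of (1) for some $f\in\mathcal F_{m,L}$ with minimizer $0$. But $|y_k|=r^k|y_0|$, and $y_0=p_0+q_0\ne0$ because $\langle q_0,p_0\rangle>0$. This contradicts the hypothesis.

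Thus a suitable $\lambda$ exists for every $r\in(\rho,1)$. As $r\downarrow\rho$, these sequences have uniformly small tails. An $\ell^1$ limit point lies in $\Lambda_\rho$ by Fatou's lemma, and it satisfies $\Theta\ge0$.

Suppose that $\Theta\not\equiv0$. Since $\Theta$ is real analytic, it has finitely many zeros, all of order at most some $n$. Let $v_k$ be the vector listing $\rho^k$, $\rho^{-k}$, and the angular derivatives of order less than $n$ of $\operatorname{Re}(w^kP_\rho\overline{Q_\rho})$ at these zeros.

For each $J$, the convergent sum $\sum_{|k|>J}\lambda_kv_k$ is a *finite* nonnegative combination of its terms. Otherwise, some nonzero functional on the span of the terms would be nonnegative on each term and nonpositive on the sum. It would then vanish on every term, which is impossible.

Replace the tail of $\lambda$ by this finite combination. The new sequence lies in $\Lambda_\rho$, and the new function $\Theta_J$ has the same derivatives of order less than $n$ as $\Theta$ at every zero. Both tails satisfy $\sum\lambda_k\rho^{-|k|}\le2$, so $\Theta_J\to\Theta$ in $C^n$. By Taylor's theorem, $|\Theta_J-\Theta|\le\Theta$ for large $J$. Hence $\Theta_J\ge0$. ∎

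### 5.2 Factorization

We use the Wiener–Hopf factorization for killed random walks [17, §XVIII.3]. It states that if $\lambda\ge0$ and $\sum\lambda_k<1$, then
$$M_\lambda(w)=c_0\,\alpha(w)\beta(1/w),\qquad c_0>0 .$$
Here $\alpha(w)=\sum_{k\ge0}\alpha_kw^k$ has $\alpha_0=1$, $\alpha_k\le0$ for $k\ge1$, and $\alpha(1)>0$. The same holds for $\beta$. Both factors are polynomials if $\lambda$ is finitely supported.

The series $1/\alpha$ and $1/\beta$ have summable coefficients. So the Laurent series identity $\beta(1/w)=M_\lambda(w)/(c_0\alpha(w))$ converges absolutely on $\rho\le|w|\le1$. At $w=\rho$ it gives $\beta(1/\rho)\ge0$. Symmetrically, $\alpha(1/\rho)\ge0$. Since $\rho^k\le\rho^2\rho^{-k}$ for $k\ge1$, it follows that
$$1-\rho^2\le\alpha(\rho)\le1,\qquad1-\rho^2\le\beta(\rho)\le1. \tag{22}$$

**Lemma 8.** *The function $\mathcal K=\alpha P_\rho/(\beta Q_\rho)$ has nonnegative real part in the unit disc. Both $\mathcal K$ and $\alpha/\beta$ are rational.*

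*Proof.* For $0\le t\le1$, let $\vartheta_t=1-t+t\beta/\alpha$. On $\mathbb T$,
$$\operatorname{Re}(M_\lambda\vartheta_t)=(1-t)\operatorname{Re}M_\lambda+tc_0|\beta|^2>0 .$$
At a zero of $P_\rho+\vartheta_tQ_\rho$ on $\mathbb T$, coprimality would give $Q_\rho\ne0$. Then $\Theta=-\operatorname{Re}(M_\lambda\vartheta_t)|Q_\rho|^2<0$, so there is no such zero. For $t=0$ there is also no zero inside the disc. By the argument principle, $\alpha P_\rho+\beta Q_\rho$ has no zero in the closed disc.

Therefore $\Sigma=(\alpha P_\rho-\beta Q_\rho)/(\alpha P_\rho+\beta Q_\rho)$ is analytic in the disc and continuous on its closure, with $\Sigma(0)=0$. The inequality $\Theta\ge0$ says that $|\Sigma|\le1$ on $\mathbb T$. Hence $\mathcal K=(1+\Sigma)/(1-\Sigma)$ has nonnegative real part.

If $\lambda$ is finitely supported, rationality is clear. If $\Theta\equiv0$, then $|\Sigma|=1$ on $\mathbb T$, so $\Sigma$ is a finite Blaschke product. Then $\mathcal K$ and $\alpha/\beta$ are again rational. ∎

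From now on, indices range over $\mathbb Z$. For $j\le k$ define
$$A_{kj}=\rho^{-k-j}\alpha_{k-j},\qquad B_{kj}=\rho^{k-j}\beta_{k-j}.$$
Then $\delta_k=\rho^{-2k}$, $a_k=\rho^{-2k}\alpha(\rho)$ and $b_k=b:=\beta(\rho)$.

Let $M^{[n]}_{ij}=\sum_{k\le n}B_{ki}A_{kj}$ for $i,j\le n$. We claim that **the restriction of $M^{[n]}$ to $\{0,\dots,n\}$ is dominant.** For $i\ne j$, the sum over all $k$ equals $-\rho^{-i-j}\lambda_{i-j}/c_0\le0$, and the omitted terms with $k>n$ are nonnegative. So the off-diagonal entries are nonpositive. Row $i$ of $M^{[n]}$ has sum
$$a_i\sum_{l=0}^{n-i}\beta_l\rho^{-l}\ge a_i\,\beta(1/\rho)\ge0 .$$
The column sums are nonnegative in the same way, using $\alpha(1/\rho)\ge0$. Deleting the negative indices only increases these sums. This proves the claim.

### 5.3 The variant

Write $\mathcal K(w)=1+\sum_{l\ge1}\mathcal K_lw^l$. By Herglotz's theorem, the Toeplitz matrix with diagonal entries 1 and off-diagonal entries $\mathcal K_{|k-j|}/2$ is positive semidefinite. So there are vectors $U_k$, $k\in\mathbb Z$, in a real Hilbert space with
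$$|U_k|^2=\rho^{-2k},\qquad2\langle U_k,U_j\rangle=\rho^{-k-j}\mathcal K_{k-j}\quad(j<k).$$
This is (10). The series $X_k=b\sum_{j\le k}U_j$ converges. Take $e=0$. By (21),
$$2\mu\langle U_k,\bar X_k\rangle=\mu b\rho^{-2k}\mathcal K(\rho)=a_k,$$
which is the first equation of (12). Hence
$$u_k=h(X_k)=\rho^{-2k}\,\frac{\alpha(\rho)\beta(\rho)}{1-\rho^2},$$
and (22) gives (7).

Apply Lemma 6 to the step $X_{-1}\to X_0$. The Gram matrix of $(X_{k-1},X_k)$ is $\rho^{-2k}$ times that of $(X_{-1},X_0)$, so the same coefficients work at every step. Thus $Y_{k-1}$ is a fixed linear combination of $X_{k-1}$, $X_k$ and $\rho^{-k}z_1$, where $z_1$ is a unit vector orthogonal to all $U_j$. The heights are $t_k=\rho^{-2k}t_0$, with $t_0>0$. Set
$$V_k=\frac{Y_k-Y_{k-1}}b\ne0,\qquad D=B,\qquad C=c_1A,\qquad c_1=\frac{Lt_0(1-\rho^2)}{\alpha(\rho)\beta(\rho)}>0 .$$
Then (11) and (12) hold.

We next show that (9), started from rest at $-\infty$, is a finite-dimensional time-invariant system. We have $\langle X_k,X_j\rangle=\rho^{-k-j}\varphi_{k-j}$ for a bounded sequence $\varphi$, and
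$$\varphi_l-\rho\varphi_{l-1}=\tfrac12b^2\sum_{i\ge0}\rho^i\mathcal K_{l+i}\qquad(l\ge1).$$
Since $\mathcal K$ is rational, $\varphi_l$ satisfies a linear recurrence with constant coefficients for large $l$. The vectors $U_k$ and $V_k$ are fixed combinations of $X_{k-1},X_k,X_{k+1}$ and $\rho^{-k}z_1$. After multiplying its two output equations by $\rho^{2k}$, (9) therefore takes the form
$$\begin{pmatrix}p\\x\end{pmatrix}=-\frac{\beta(\rho w)}{\alpha(\rho w)}\,\mathbf K(w)\begin{pmatrix}q\\s\end{pmatrix}=:-\mathbf H(w)\begin{pmatrix}q\\s\end{pmatrix},$$
with $\mathbf K$ rational and analytic in $|w|<1/\rho$. By Lemma 8, the same is true of $\mathbf H$. By construction,
$$\mathbf H_{11}=H,\qquad\mathbf H_{11}(0)=1,\qquad\mathbf H_{12}(0)=0,\qquad\gamma:=\mathbf H_{22}(0)=|V_0|^2/c_1>0 .$$

Take a minimal realization of $\mathbf H$, with state $\chi_k$ and order $n_0$. Then $y_k=p_k+q_k$ depends only on $\chi_k$. Substituting $q_k=\nabla f(y_k)-my_k$ gives a stationary proximal variant of (1).

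### 5.4 Convergence

The realization of $\mathbf H$ is stable, so the constant input $(q_*,s_*)$ has an equilibrium state $\chi_*$. For this input $W=Xq_*+Ys_*$, that is, $Z=0$. By Lemma 5(iii), the corresponding output is $(p_*,x_*)$. So $\chi_*$ is a fixed point of the variant.

Consider any trajectory and let $\epsilon=|\chi_0-\chi_*|$. Below, $O(\cdot)$ hides constants that depend only on the variant. The deviations from the fixed point obey the same linear system. By controllability, we can extend them backwards so that they start from rest at time $-n_0$, with inputs and outputs of size $O(\epsilon)$ at negative times. The extended signals satisfy (9), with a state $Z$ that starts at zero.

Let $\Omega_n$ be the maximum of $|Z|$ over all half-steps up to time $n$. For $k\le n$, (9) gives
$$\rho^{-k}|(B\tilde q)_k|\le2\Omega_n,\qquad\rho^k|(A\tilde p)_k|\le2\Omega_n,$$
and similar bounds for $\tilde s$ and $\tilde x$. Since $1/\alpha$ and $1/\beta$ have summable coefficients,
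$$\rho^{-k}\big(|\tilde q_k|+|\tilde p_k|+|\tilde s_k|+|\tilde x_k|\big)=O(\Omega_n)\qquad(k\le n). \tag{23}$$

By Lemma 5(i), at each half-step up to time $n$,
$$|Z|^2=-\langle\tilde q,M^{[k]}\tilde p\rangle-c_1\langle\tilde s,M^{[k']}\tilde x\rangle\qquad\text{for some }k,k'\le n .$$
The terms with both indices nonnegative contribute at most zero in total, by dominance and (6). Every other term has an index in $\{-n_0,\dots,-1\}$. The matrix with entries $\rho^{i+j}|M^{[k]}_{ij}|$ has row and column sums at most $\|\alpha\|_{\ell^1}\|\beta\|_{\ell^1}\le4$. By (23), these other terms therefore contribute $O(\epsilon\,\Omega_n)$.

Hence $\Omega_n^2=O(\epsilon\,\Omega_n)$, so $\Omega_n=O(\epsilon)$ uniformly in $n$. By (23), all four signals, and therefore $y_k-x_*$, are $O(\epsilon\rho^k)$. By observability, $\chi_k-\chi_*$ is a fixed linear function of these signals at times $k,\dots,k+n_0-1$. So it is $O(\epsilon\rho^k)$ as well. This proves Theorem 1. ∎
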